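\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{On computing tree-breadth and tree-length in planar graphs\\ and in graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducoffe, Legay and Nisse showed that planar graphs of tree-breadth one can be recognized in quadratic time. We give a linear-time algorithm that applies to $K_{3,t}$-minor-free graphs for every fixed $t$, hence to graphs of bounded genus, and also to $K_5$-minor-free graphs. In contrast, for every fixed $k\ge 15$ it is NP-complete to decide whether a planar graph has tree-breadth at most $k$, and the same holds for tree-length. Thus both parameters are NP-hard to compute in planar graphs. We also show that recognizing tree-breadth one is NP-complete in graphs of tree-width at most six, and in $K_4$-free graphs. Unless P$=$NP, the latter result refutes a conjecture of the above authors, and its bound on the clique-number is optimal.
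\end{abstract}

\section{Introduction}

\paragraph{Context.}
One way to measure how close the metric of a graph $G$ is to that of a tree is to look for a tree decomposition whose bags are metrically small. Minimizing the largest diameter of a bag gives the \emph{tree-length} $tl(G)$ of Dourisboure and Gavoille~\cite{DG}. Minimizing the largest radius gives the \emph{tree-breadth} $tb(G)$ of Dragan and K\"ohler~\cite{DK}. Both are hard to compute in general. This paper asks how much planarity, an excluded minor or an excluded clique can help.

\paragraph{Related work.}
Deciding whether $tl(G)\le k$ is NP-complete for every $k\ge2$~\cite{Lok}, and so is deciding whether $tb(G)\le1$~\cite{DLN}.

{\it Tree-breadth one.}
The main theorem of Ducoffe, Legay and Nisse~\cite{DLN} is that $tb(G)\le 1$ can be decided in quadratic time if $G$ is planar. The journal version~\cite{DLN2} gives polynomial-time algorithms for $K_{3,3}$-minor-free graphs and for triangle-free graphs. It is conjectured in~\cite{DLN} that the problem is fixed-parameter tractable in the clique-number. The same question is asked there for the genus, the tree-width and the Hadwiger number.

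{\it Larger values in planar graphs.}
To our knowledge, the complexity of computing either parameter in planar graphs was open. Dissaux, Ducoffe, Nisse and Nivelle~\cite{DDNN} studied the subclass of series-parallel graphs, where they approximate tree-length within $3/2$ and recognize tree-length two in polynomial time.

\paragraph{Our contributions.}
We improve both the running time and the scope of the planar algorithm. Tree-breadth one can be recognized in time $f(t)\cdot n$ in $n$-vertex $K_{3,t}$-minor-free graphs, and in linear time in $K_5$-minor-free graphs (Theorem~\ref{thm:algo}). In particular, the problem is fixed-parameter tractable in the genus.

We also prove that the following problems are NP-complete:
\begin{itemize}
\item deciding $tb(G)\le1$ for $K_4$-free graphs (Theorem~\ref{thm:k4});
\item deciding $tb(G)\le1$ for graphs of tree-width at most $6$, and so for $K_8$-minor-free graphs (Theorem~\ref{thm:tw});
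\item for every fixed $k\ge15$, deciding $tb(G)\le k$, and deciding $tl(G)\le k$, for planar graphs of tree-width at most $7$ (Theorems~\ref{thm:ptb} and~\ref{thm:ptl}).
\end{itemize}
This settles all four parameterized questions of~\cite{DLN}.

The first reduction reuses a gadget of~\cite{DLN}, together with their idea of excluding a set from all bags by leaving it undominated. The other three make a decomposition read one word simultaneously along many paths. Reductions from subsequence problems were used in a similar spirit for triangulating coloured graphs~\cite{BFHWW}, and long paths were used in place of weighted edges in~\cite{Lok}.

Section~\ref{sec:def} collects the tools. The reductions are in Section~\ref{sec:hard}, the algorithm is in Section~\ref{sec:algo}, and Section~\ref{sec:end} lists the cases that remain open.

\section{Definitions and preliminary results}\label{sec:def}

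Input graphs are finite, simple, connected and unweighted, and $d$ denotes their distance. A \emph{tree decomposition} of $G$ consists of a tree $T$ and of \emph{bags} $X_r\subseteq V(G)$, $r\in V(T)$. Every edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex $x$ must form a nonempty subtree $T_x$. The \emph{adhesion} of an edge $rr'$ of $T$ is $X_r\cap X_{r'}$. The decomposition has \emph{length} at most $k$ if any two vertices of a bag are at distance at most $k$ in $G$. It has \emph{breadth} at most $k$ if every bag lies in a ball of radius $k$ of $G$. The least possible length and breadth are $tl(G)$ and $tb(G)$, so $tl(G)\le 2\,tb(G)$. Since $n$ bags always suffice, all our decision problems are in NP.

In a \emph{star-decomposition}, every bag $X_r$ has a \emph{centre} $v\in X_r$ with $X_r\subseteq N[v]$. A graph is \emph{prime} if it is connected and has no clique-separator. The \emph{atoms} of $G$ are its maximal prime induced subgraphs.

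\begin{lemma}[{\cite[Sections 2 and 4.2]{DLN}}]\label{lem:star}
The following are equivalent: $tb(G)\le1$; $G$ has a star-decomposition; every atom of $G$ has tree-breadth at most one.
\end{lemma}

Pairwise intersecting subtrees of a tree have a common node (the Helly property). The \emph{fill graph} of a decomposition joins any two vertices that share a bag. It is chordal, and each of its cliques lies in a bag. In particular, the common neighbours of two non-adjacent vertices of the fill graph form a clique of it.

To \emph{tie} two non-adjacent vertices $s,s'$ is to add three new paths $(s,f,s')$, $(s,f',s')$, $(s,h_1,h_2,h_3,s')$ and the edge $fh_2$. The new vertices lie in no triangle. This gadget and the next lemma come from~\cite[Section 3.2]{DLN}.

\begin{lemma}\label{lem:tie}
Tied vertices share a bag in every star-decomposition. Conversely, a star-decomposition in which $s,s'$ share a bag extends to the graph obtained by tying them.
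\end{lemma}
\begin{proof}
Suppose that $T_s\cap T_{s'}=\emptyset$. Every bag on the shortest path from $T_s$ to $T_{s'}$ contains $f$ and $f'$, so its centre is $s$ or $s'$. Hence this path is a single edge, whose adhesion separates $s$ from $s'$ and lies in $N(s)\cap N(s')$. But this set misses $h_1,h_2,h_3$. For the converse, add the bags $\{s,s',f'\}$, $\{s,s',f,h_2\}$, $\{s,h_1,h_2\}$ and $\{s',h_3,h_2\}$.
\end{proof}

\begin{lemma}\label{lem:ear}
Consider a tree decomposition of a subgraph of $G$ whose bags have radius (resp.\ diameter) at most $k$ in $G$. Let $P$ be a path of length at most $2k$ whose ends share a bag and whose inner vertices are outside the subgraph. Then the decomposition extends to $P$ with the same bound.
\end{lemma}
\begin{proof}
For the radius, attach the bag $V(P)$. For the diameter, attach a bag consisting of the ends and a middle vertex of $P$, and attach to it one bag for each half of $P$.
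\end{proof}

Fix two vertices $u,v$. A sequence of bags $B_0,B_1,\dots$ is \emph{monotone} if for every $uv$-path $(p_0,p_1,\dots)$ there are indices $j_0\le j_1\le\cdots$ with $p_{j_i}\in B_i$. Subsequences of a monotone sequence are monotone.

\begin{lemma}\label{lem:chain}
Partition a $uv$-path into consecutive nonempty subpaths $Y_0,\dots,Y_\ell$, with $u\in Y_0$ and $v\in Y_\ell$. Consider a tree decomposition in which no bag meets three consecutive sets $Y_i$. Then no bag meets two non-consecutive ones, and there is a monotone sequence $B_0,\dots,B_{\ell-1}$ such that $B_i$ meets $Y_i$ and $Y_{i+1}$.
\end{lemma}
\begin{proof}
Let $T_i$ be the subtree of nodes whose bags meet $Y_i$. Suppose that $T_i\cap T_j\neq\emptyset$, with $j-i\ge2$ minimum. By the Helly property, $T_i$, $T_j$ and $T_{i+1}\cup\dots\cup T_{j-1}$ have a common node. It lies in some $T_h$ with $i<h<j$. Minimality gives $h=i+1=j-1$, a contradiction.

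Root $T$ at a node of $T_v$, and let $r_i$ be the top node of $T_i$. For $i<\ell$, the subtree $T_{i+1}\cup\dots\cup T_\ell$ contains the root and meets $T_i$, so it contains $r_i$. Hence $r_i\in T_{i+1}$, and $r_{i+1}$ is $r_i$ or an ancestor of it. Let $B_i=X_{r_i}$.

Given a $uv$-path, let $j_i$ be the least $j$ such that $T_{p_j}$ does not consist only of strict descendants of $r_i$. It exists because $v$ is in the root bag, and it is non-decreasing in $i$. The subtree $T_{p_{j_i}}$ also contains $r_i$ or a descendant of it: either $j_i=0$ and $T_u\subseteq T_0$, or it meets $T_{p_{j_i-1}}$. Therefore it contains $r_i$.
\end{proof}

\section{Intractability results}\label{sec:hard}

\subsection{Graphs of clique-number three}

\begin{theorem}\label{thm:k4}
It is NP-complete to decide whether a $K_4$-free graph has tree-breadth one.
\end{theorem}

The triangle-free case is polynomial~\cite{DLN2}, so the complexity is now known for every bound on the clique-number.

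We reduce from 3-SAT, viewing a formula $\varphi$ as a circuit whose inputs are the literals. Every clause is computed by two binary OR gates, and the output of the second is \emph{required true}. The two literals of every variable feed an AND gate, whose output is \emph{required false}. A \emph{signal} is a literal or the output of a gate.

\begin{definition}
The graph $G_\varphi$ contains a triangle $Z=\{a,b,c\}$. For every signal $x$ it contains an edge $y_xz_x$, with $y_x$ adjacent to $a,b$ and $z_x$ adjacent to $a,c$. For every OR gate with inputs $x_1,x_2$ and output $x$, add the following.
\begin{itemize}
\item For $i=1,2$: a vertex $e_i$ adjacent to $a,b$; a vertex $s_i$ adjacent to $b,c,e_i,z_{x_i}$; and the edge $z_{x_i}y_x$.
\item Four pairs $P_j=\{w_j,w'_j\}$, $1\le j\le4$, of neighbours of $b$, and the edges $y_xw_1$, $y_xw_4$. With $P_0=\{c,e_1\}$ and $P_5=\{c,e_2\}$, add all edges between $P_j$ and $P_{j+1}$ for $0\le j\le4$.
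\item For $j\in\{0,2,4\}$: a pair $R_j$ of tied vertices, both adjacent to all of $P_j\cup P_{j+1}$.
\end{itemize}
For every AND gate add the \emph{mirror} gadget, in which $b$ is exchanged with $c$ and $y$ with $z$. Finally, tie $y_x$ to $c$ if $x$ is required true, and tie $z_x$ to $b$ if $x$ is required false.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:k4}]
We first check that $G_\varphi$ is $K_4$-free. The vertices of the sets $P_2,P_3,R_2$ and those created by ties have bipartite neighbourhoods, so they are in no $K_4$. The other vertices are properly coloured by $Z$ as follows. Each vertex of $Z$ is its own colour, the $y_x$ get colour $c$, and the $z_x$ get colour $b$. In an OR gadget, $e_1,e_2$ get $c$, the pairs $R_0,R_4$ get $b$, and $s_1,s_2,P_1,P_4$ get $a$. AND gadgets are coloured in the mirror way.

\medskip
Suppose that $G_\varphi$ has a star-decomposition. Call a pair \emph{filled} if it is an edge of the fill graph. We claim that, in an OR gadget,
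\begin{equation}\label{eq:or}
\text{if $y_xc$ is filled, then for some $i$ the pair $z_{x_i}b$ is not filled, and so $y_{x_i}c$ is filled.}
\end{equation}
Of two consecutive pairs $P_j,P_{j+1}$, at least one is filled, by chordality. For $j\in\{0,2,4\}$ they are not both filled. Otherwise $R_j\cup P_j\cup P_{j+1}$ would lie in a bag by Lemma~\ref{lem:tie}, whereas no vertex dominates this set. So if $P_0$ is filled, then $P_1$ is not, $P_2$ is, $P_3$ is not, $P_4$ is, and $P_5$ is not. By symmetry we may thus assume that $P_0=\{c,e_1\}$ is not filled. Its common neighbours $a,w_1,s_1$ are then pairwise filled.

Suppose that $y_xc$ and $z_{x_1}b$ are both filled. In the fill graph, $(y_x,w_1,s_1,z_{x_1})$ is then a cycle all of whose vertices are adjacent to all of $Z$. It has a chord, so some bag contains $Z\cup\{y_x,z_{x_1}\}$ and one of $w_1,s_1$. The centre of this bag is in $Z$, because $G_\varphi$ is $K_4$-free. But $c$ misses $y_x$, $b$ misses $z_{x_1}$, and $a$ misses $w_1$ and $s_1$. Hence $z_{x_1}b$ is not filled, and its common neighbours $y_{x_1},c$ are. This proves~\eqref{eq:or}.

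Call a literal $x$ \emph{selected} if $y_xc$ is filled. By Lemma~\ref{lem:tie} and~\eqref{eq:or}, every clause has a selected literal. By Lemma~\ref{lem:tie} and the mirror of~\eqref{eq:or}, every variable has a literal that is not selected. So $\varphi$ is satisfiable.

\medskip
Conversely, evaluate all signals on a satisfying assignment. We ignore the vertices created by ties. Start with a path of five bags $B^-,C^-,A,B^+,C^+$, all containing $Z$, with respective centres $b,c,a,b,c$. To \emph{hang} a vertex $o$ at a bag is to attach to that bag a new leaf $N[o]$. To hang $P_j$, for $j\in\{2,4\}$, is to attach $N[w_j]$ and then to attach $N[w_j']$ to $N[w_j]$; the pair $R_j$ then occurs in these two bags only.

If a signal $x$ is true, put $y_x$ in $A,B^+$ and hang $z_x$ at $B^+$. If it is false, put $z_x$ in $C^-,A$ and hang $y_x$ at $C^-$. An OR gate is treated as follows.
\begin{itemize}
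\item \emph{Its output is false.} Put $P_1,P_3,P_4$ in $B^-$, and put $P_1,P_4,R_0,R_4,s_1,s_2$ in $C^-$. Hang $P_2$ at $B^-$, and hang $e_1,e_2$ at $C^-$.
\item \emph{Its output is true}, and by symmetry $x_1$ is true. Put $e_2$ in $A$, put $e_2,s_1,P_1,P_3$ in $B^+$, and put $s_1,P_1,R_0$ in $C^+$. Hang $P_2,P_4$ at $B^+$ and $e_1$ at $C^+$. Put $s_2$ in $B^+$ if $x_2$ is true, and hang it at $A$ otherwise.
\end{itemize}
AND gates are treated in the mirror way, which also exchanges true with false and reverses the path of five bags. The rule for signals is invariant under this operation.

Each of the five bags is dominated by its centre, and every vertex that is put in two of them is put in consecutive ones. Whenever a vertex is hung at a bag, that bag contains all its neighbours. The same holds for a hung pair $P_j$, except for its neighbours in $R_j$, whose edges are covered by $N[w_j]$ and $N[w_j']$. All other edges lie in one of the five bags. So we have a star-decomposition. Every tied pair shares a bag, and Lemma~\ref{lem:tie} concludes.
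\end{proof}

\subsection{Graphs of bounded tree-width}

\begin{theorem}\label{thm:tw}
It is NP-complete to decide whether a graph of tree-width at most $6$ has tree-breadth one.
\end{theorem}

The remaining reductions start from one problem on words. A word is \emph{valid} if it is a nonempty concatenation of blocks $235$ and $245$. (The letters are numbers because they will later be distances.) Let $A_i$ be $\{2\}$, $\{3,4\}$ or $\{5\}$ according as $i\equiv1$, $2$ or $0\pmod 3$. The $i$th letter of a valid word is in $A_i$.

\begin{center}\fbox{\begin{minipage}{.93\linewidth}
\begin{problem}[Avoidance]\
\begin{description}
\item[Input:] a positive multiple $L$ of $3$, in unary, and a nonempty set $\Sigma$ of valid words.
\item[Question:] Is there a valid word of length $L$ having no word of $\Sigma$ as a subsequence?
\end{description}
\end{problem}
\end{minipage}}\end{center}

This is a recoding of a known kind of string non-inclusion problem (see~\cite{RT}). We include a hardness proof for completeness.

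\begin{lemma}\label{lem:avoid}
Avoidance is NP-hard.
\end{lemma}
\begin{proof}
Write $\alpha=235$ and $\beta=245$. The subsequence relation between valid words is the same as between the corresponding words over $\{\alpha,\beta\}$, as one sees by erasing the letters $2$ and $5$. Given a graph on $\{1,\dots,n\}$ and an integer $K\ge1$, let $L=3(n-1+K)$. Forbid $\beta^n$, $\alpha^{K+1}$, and $\beta^{i-1}\alpha\beta^{j-i}\alpha\beta^{n-j}$ for all $i\le j$ that are equal or adjacent. The first two words force exactly $n-1$ blocks $\beta$, which define $n$ gaps, and $K$ blocks $\alpha$. The others say precisely that the blocks $\alpha$ occupy distinct gaps that form an independent set.
\end{proof}

\begin{lemma}\label{lem:subseq}
Let $\sigma,\omega$ be any words. If there are indices $1\le j_1\le\dots\le j_{|\omega|}\le|\sigma|$ with $\sigma_{j_i}\ne\omega_i$ for all $i$, then $\sigma$ is not a subsequence of $\omega$.
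\end{lemma}
\begin{proof}
Suppose that $\sigma_h=\omega_{i_h}$ for all $h$, with $i_1<i_2<\cdots$. Then $j_{i_h}\neq h$, so $j_{i_h}>h$ by induction. This is impossible for $h=|\sigma|$.
\end{proof}

Each construction has vertices $y^\sigma_1,\dots,y^\sigma_{|\sigma|}$ for every $\sigma\in\Sigma$. The \emph{letter} of $y^\sigma_j$ is $\sigma_j$.

\begin{lemma}\label{lem:schedule}
Let $\omega$ be a solution of $(L,\Sigma)$. The disjoint union of the paths $(y^\sigma_1,\dots,y^\sigma_{|\sigma|})$ has a path decomposition $S_0,\dots,S_{L+1},S_\infty$ such that:
\begin{itemize}
\item $S_i$ avoids the letter $\omega_i$ for $1\le i\le L$, $S_0$ avoids the letter $5$, and $S_{L+1}$ avoids the letter $2$;
\item on each path, $S_0$ contains the first vertex, $S_{L+1}$ contains exactly one vertex, and $S_\infty$ contains exactly this vertex and the later ones.
\end{itemize}
\end{lemma}
\begin{proof}
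In this proof set $\omega_0=5$ and $\omega_{L+1}=2$. A word $\sigma\in\Sigma$ starts with $2$ and ends with $5$, so it is not a subsequence of $\omega_0\cdots\omega_{L+1}$. Match it greedily: let $j_0=1$, and let $j_{i+1}=j_i+1$ if $\sigma_{j_i}=\omega_{i+1}$ and $j_{i+1}=j_i$ otherwise. Then $j_{L+1}\le|\sigma|$.

If $j_{i+1}\ne j_i$, then $\sigma_{j_{i+1}}\in A_{i+2}$, so this letter differs from both $\omega_i$ and $\omega_{i+1}$. It follows that $\sigma_{j_i}\neq\omega_i$ for $0\le i\le L+1$, and that $\sigma_{j_{i+1}}\ne\omega_i$ for $0\le i\le L$. For $i\le L$, put $y^\sigma_{j_i}$ and $y^\sigma_{j_{i+1}}$ in $S_i$. Put $y^\sigma_{j_{L+1}}$ in $S_{L+1}$, and define $S_\infty$ as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Take a clique $Z=\{z^2,z^3,z^4,z^5\}$ and a path
\[(u=x_0,m_0,x_1,m_1,\dots,m_{L+1},x_{L+2}=v).\]
Make $x_i$ adjacent to $z^c$ for $c\in A_{i-1}\cup A_i$. For every $\sigma\in\Sigma$, add the \emph{word path} obtained from $(u,y_1^\sigma,\dots,y^\sigma_{|\sigma|},v)$ by subdividing each edge once, and make $y_j^\sigma$ adjacent to $z^c$ for all $c\ne\sigma_j$. Removing the five vertices of $Z\cup\{u\}$ from this graph $G$ leaves a tree, so $G$ has tree-width at most $6$.

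Suppose that $tb(G)\le 1$. Let $Y_i=\{x_i,m_i\}$ for $i\le L+1$, and $Y_{L+2}=\{v\}$. No closed neighbourhood meets three consecutive sets $Y_i$, so Lemma~\ref{lem:chain} gives a monotone sequence $(B_i)$. Let $1\le i\le L$. The only vertices whose closed neighbourhoods meet $Y_i$ and $Y_{i+1}$ are $m_i$, $x_{i+1}$ and the $z^c$ with $c\in A_i$. As $B_i$ meets the word paths, it is dominated by some $z^{\omega_i}$ with $\omega_i\in A_i$. Moreover $u,v\notin B_i$, by Lemma~\ref{lem:chain}. So every vertex of $B_i$ on the word path of $\sigma$ is some $y_j^\sigma$ with $\sigma_j\ne\omega_i$. By monotonicity and Lemma~\ref{lem:subseq}, $\omega_1\cdots\omega_L$ is a solution.

Conversely, let $\omega$ be a solution. Take the path of bags $Z\cup\{x_i,x_{i+1}\}\cup S_i$, for $0\le i\le L+1$. They are dominated by $z^5,z^{\omega_1},\dots,z^{\omega_L},z^2$, respectively. For each $\sigma$, with $y_h^\sigma\in S_{L+1}$, attach to the last bag the path of bags $Z\cup\{v,y_j^\sigma,y^\sigma_{j+1}\}$, for $h\le j<|\sigma|$. Such a bag is dominated, since each of $v,y_j^\sigma,y_{j+1}^\sigma$ misses only one vertex of $Z$. Lemma~\ref{lem:ear} takes care of the $m_i$ and of the subdivision vertices.
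\end{proof}

\subsection{Planar graphs}

\begin{theorem}\label{thm:ptb}
For every fixed $k\ge15$, it is NP-complete to decide whether a planar graph of tree-width at most $7$ has tree-breadth at most $k$.
\end{theorem}

\begin{theorem}\label{thm:ptl}
For every fixed $k\ge15$, it is NP-complete to decide whether a planar graph of tree-width at most $7$ has tree-length at most $k$.
\end{theorem}

The edges leaving $Z$ made the previous graph non-planar. We now encode letters by positions on cycles of length $2k+2$, on which only antipodal vertices are at distance more than $k$.

A \emph{link} is a path of length $2k$ whose inner vertices are new and keep degree two. For an inner vertex $x$ of a link, let $\pi(x)$ be the nearer end, with ties broken arbitrarily. Let $\pi(x)=x$ for all other vertices. A path of length at most $k$ that starts at an inner vertex $x$ of a link either contains $\pi(x)$ or stays in the link. Hence, if $x$ and $x'$ are not on a common link,
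\begin{equation}\label{eq:link}
d(x,x')\le k\quad\Longrightarrow\quad d(x,\pi(x'))\le k\ \text{ and }\ d(\pi(x),\pi(x'))\le k.
\end{equation}

\begin{definition}
The \emph{frame} of an instance $(L,\Sigma)$ has four vertices $p,u,v,q$, the edges $pu$ and $vq$, and the following internally disjoint paths.
\begin{itemize}
\item For every $\sigma\in\Sigma$ and $1\le j\le|\sigma|$, a $uv$-path of length $7$, called a \emph{rib}. Its vertices have \emph{levels} $0,\dots,7$, starting from $u$. Its vertex of level $\sigma_j$ is $y^\sigma_j$.
\item For every $\sigma\in\Sigma$, a link between any two consecutive terms of $u,y^\sigma_1,\dots,y^\sigma_{|\sigma|},v$. These links form the \emph{word path} of $\sigma$.
\item A sequence of $pq$-paths $M_i$ of length $2k-7$. For $0\le c\le7$, let $z_i^c$ be the vertex of $M_i$ at distance $k-c$ from $p$ along $M_i$. The set $Z_i=\{z_i^0,\dots,z_i^7\}$ is a \emph{bar}.
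\end{itemize}
\end{definition}

Draw the paths $M_i$ side by side, in order. In the region between the last one and the first one, draw the ribs side by side, word after word, and draw the links in the faces between them. This embedding is planar. Consecutive paths $M_i$ bound a common face, $u$ shares a face with the first of them, and $v$ shares another face with the last. Both reductions add paths only in these faces.

In the frame, every vertex $w$ of level $c'$ satisfies
\begin{equation}\label{eq:dist}
d(z_i^c,w)=\min\{(k-c)+1+c',\ (k-7+c)+1+(7-c')\}=k+1-|c-c'|.
\end{equation}
Every path that we add between vertices of the frame will either have length at least $2k$, or have length $k-1$ and join two bars. So~\eqref{eq:dist} remains true. Also, a path between two bars that uses no added path goes through $p$ or $q$, and has length at least $2(k-7)>k$. Consequently,
\begin{equation}\label{eq:bars}
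\text{distinct bars are at distance more than $k$, unless an added path of length $k-1$ joins them.}
\end{equation}

Let $C_0=\{0\}$, $C_{L+1}=\{7\}$, and $C_i=A_i$ for $1\le i\le L$. Let $R$ consist of $p$, $q$ and all vertices of level $1$ or $6$. By~\eqref{eq:dist}, all of $R$ is within distance $k$ of $z_i^c$ whenever $c\notin\{1,6\}$.

\begin{lemma}\label{lem:read}
Let $B_0,\dots,B_{L+1}$ be a monotone sequence of bags, and let $\omega_i\in C_i$ for $0\le i\le L+1$. Suppose that for no vertex $x\in B_i$ on a word path does $\pi(x)$ have level $\omega_i$. Then $\omega_1\cdots\omega_L$ is a solution of $(L,\Sigma)$.
\end{lemma}
\begin{proof}
The map $\pi$ is non-decreasing along the word path of $\sigma$, and the levels of its values spell $0\sigma7$. By Lemma~\ref{lem:subseq}, $0\sigma7$ is not a subsequence of $0\omega_1\cdots\omega_L7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptb}]
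Take the frame with paths $M_0,\dots,M_{L+2}$, and write $g_i=z_i^1$. Add links from $u$ to $g_0$ and from $g_{L+2}$ to $v$. For $0\le i\le L+1$, add a vertex $x_i$ in the face between $M_i$ and $M_{i+1}$, and join it by new paths
\begin{itemize}
\item of length $k$ to $z_i^c$ and to $z_{i+1}^c$, for every $c\in C_i$;
\item of length $2k+6$ to $g_i$ and to $g_{i+1}$.
\end{itemize}
On the last two paths, let $g_i^+$ and $g_{i+1}^-$ be the vertices six steps from $g_i$ and $g_{i+1}$, respectively. The resulting graph $G$ is planar. In $G-\{p,q,u,v\}$, every block becomes a forest after deleting at most two of the $x_i$. So $G$ has tree-width at most $4+3=7$.

\medskip
Suppose that $tb(G)\le k$. The two new links and the paths of length $2k+6$ form a $uv$-path through $g_0,x_0,g_1,\dots,x_{L+1},g_{L+2}$. Partition it into subpaths $U_0,V_0,U_1,\dots,V_{L+1},U_{L+2}$, where $V_i$ consists of the vertices at most $k$ steps from $x_i$ along this path, and $g_i\in U_i$.

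Let $Q_i$ be the subdivided star formed by the added paths of length $k$ at $x_i$ and by the subpaths from $x_i$ to $g_i^+$ and to $g_{i+1}^-$. It is attached to the rest of $G$ only at its leaves, and each leaf is $k$ steps from $V_i$ in $Q_i$. So a ball of radius $k$ that meets $V_i$ has its centre in $Q_i$. The stars $Q_i$ are pairwise disjoint, because $C_i\cap C_{i+1}=\emptyset$. Hence no bag meets two of the sets $V_i$.

\begin{claim}\label{cl:letter}
For every $o\in Q_i$ there is $c\in C_i$ such that all vertices of level $c$ are at distance more than $k$ from $o$.
\end{claim}
Let $f$ be the leaf of a branch of $Q_i$ containing $o$. Any path from $o$ to a rib goes through $x_i$ or $f$, and $x_i$ is at distance more than $k$ from the ribs. If $f$ is $z_i^c$ or $z_{i+1}^c$, use this $c$ and~\eqref{eq:dist}. Otherwise any $c\in C_i$ works, since a path from $f$ to level $c$ that avoids $x_i$ has length at least $6+k+1-|1-c|>k$. This proves the claim.

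\begin{claim}
No ball of radius $k$ centred at a vertex $o\in Q_i$ meets both $U_i$ and $U_{i+1}$.
\end{claim}
Assume that $o$ is on a branch directed towards $M_i$, possibly $o=x_i$. The other case is symmetric. A path from $o$ can reach $U_{i+1}$ in four ways: along the branch from $x_i$, from $V_{i+1}$, at $v$ (if $i=L+1$), or at $g_{i+1}$. The first way takes more than $k$ steps by the definition of $V_i$. So does the second, since $o\notin Q_{i+1}$, and so does the third, by Claim~\ref{cl:letter}. In the fourth case the path contains $x_i$ or a vertex of $Z_i$. These vertices are at distance more than $k$ from $g_{i+1}$, because $1\notin C_i$ and by~\eqref{eq:bars}. This proves the claim.

\medskip
Lemma~\ref{lem:chain} now gives a monotone sequence $B_0,\dots,B_{L+1}$ with $B_i\cap V_i\neq\emptyset$. The bag $B_i$ lies in a ball of radius $k$ centred in $Q_i$. Let $\omega_i$ be the value that Claim~\ref{cl:letter} gives for this centre. By~\eqref{eq:link} and Lemma~\ref{lem:read}, $(L,\Sigma)$ has a solution.

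\medskip
Conversely, let $\omega$ be a solution, set $\omega_0=0$ and $\omega_{L+1}=7$, and take the sets $S_i$ of Lemma~\ref{lem:schedule}. Form a path of bags that starts with $R\cup S_0\cup\{u,g_0\}$, continues for $i=0,\dots,L+1$ with
\[R\cup S_i\cup Z_i\cup\{g_i^+,x_i\}\qquad\text{and}\qquad R\cup S_i\cup Z_{i+1}\cup\{x_i,g_{i+1}^-\},\]
and ends with $R\cup S_\infty\cup\{g_{L+2},v\}$. The first and last bags are within distance $k$ of $p$. The two displayed bags are within distance $k$ of $z_i^{\omega_i}$ and $z_{i+1}^{\omega_i}$, respectively. Indeed, \eqref{eq:dist} handles $R\cup S_i$, the vertex $x_i$ is at distance $k$, and the other vertices are at distance at most $12$.

Every vertex of these bags occurs in consecutive ones. The rest of $G$ consists of internally disjoint paths of length at most $2k$, each with both ends in one bag. By Lemma~\ref{lem:ear}, $tb(G)\le k$.
\end{proof}

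\begin{proof}[Proof of Theorem~\ref{thm:ptl}]
Take the frame with paths $M_{-1},\dots,M_{L+2}$, and set $C_{-1}=\{5\}$ and $C_{L+2}=\{2\}$. Let $a_i=z_i^{\min C_i}$ and $b_i=z_i^{\max C_i}$. These two vertices are equal or adjacent. Add links from $u$ to $a_{-1}$ and from $b_{L+2}$ to $v$. For $-1\le i\le L+1$, join $b_i$ to $a_{i+1}$ both by a link and by a new path of length $k-1$. The resulting graph $G$ is planar. Every block of $G-\{p,q,u,v\}$ is an edge or a cycle, so $G$ has tree-width at most $6$.

Suppose that $tl(G)\le k$. The new links and the edges $a_ib_i$ form a $uv$-path. Partition it into subpaths $Y_{-2},\dots,Y_{L+3}$, where $\pi$ maps $Y_{-2}$ to $u$, $Y_{L+3}$ to $v$, and every other $Y_i$ to $\{a_i,b_i\}$. The images of $Y_{i-1}$ and $Y_{i+1}$ are at distance more than $k$. This follows from~\eqref{eq:bars}, and at the two ends from $d(u,z_0^0)=d(z_{L+1}^7,v)=k+1$. By~\eqref{eq:link}, no bag meets both $Y_{i-1}$ and $Y_{i+1}$.

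Lemma~\ref{lem:chain} gives a monotone sequence $B_0,\dots,B_{L+1}$ and vertices $o_i\in B_i\cap Y_i$. Write $\pi(o_i)=z_i^{\omega_i}$. If $x\in B_i$ is on a word path, then $d(z_i^{\omega_i},\pi(x))\le k$ by~\eqref{eq:link}. So $\pi(x)$ does not have level $\omega_i$, and Lemma~\ref{lem:read} gives a solution.

Conversely, let $\omega$ be a solution. For $i\in\{-1,0,L+1,L+2\}$, let $\omega_i$ be the only element of $C_i$. Write $e_i=z_i^{\omega_i}$, $S_{-1}=S_0$ and $S_{L+2}=S_{L+1}$. Form a path with the bags $R\cup S_i\cup\{e_i\}$, for $-1\le i\le L+2$, and modify it as follows.
\begin{itemize}
\item Add $u$ to the first bag and $v$ to the last, and append the bag $R\cup S_\infty\cup\{v\}$.
\item Between the bags of indices $i$ and $i+1$, insert $R\cup(S_i\cap S_{i+1})\cup\{e_i,e_{i+1}\}$, and attach to it the leaf $\{p,q,e_i,b_i,a_{i+1},e_{i+1}\}$.
\end{itemize}
Any two vertices among $p$, $q$ and the ribs are at distance at most $9$. Every bar is within distance $k$ of $p$ and of $q$. By~\eqref{eq:dist} and Lemma~\ref{lem:schedule}, $e_i$ is within distance $k$ of every rib vertex with which it shares a bag. At most one of $C_i,C_{i+1}$ has two elements, so $e_i,b_i,a_{i+1},e_{i+1}$ are pairwise at distance at most $(k-1)+1$. Thus all bags have diameter at most $k$.

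The bags containing any one vertex form a subtree; note that a vertex of $\{a_i,b_i\}\setminus\{e_i\}$ occurs in just one leaf. The rest of $G$ is again covered by Lemma~\ref{lem:ear}.
\end{proof}

Taking $k=15$ gives the following.

\begin{corollary}
Unless P$=$NP, neither the tree-breadth nor the tree-length of planar graphs can be approximated in polynomial time within a factor smaller than $16/15$.
\end{corollary}

\section{Algorithm for graphs with an excluded minor}\label{sec:algo}

\begin{theorem}\label{thm:algo}
For every fixed $t\ge3$, it can be decided in linear time whether a $K_{3,t}$-minor-free graph has tree-breadth at most one. The same holds for $K_5$-minor-free graphs.
\end{theorem}

Graphs of Euler genus $g$ exclude $K_{3,2g+3}$ as a minor, so this covers every fixed surface. The positive instances have bounded tree-width, but Theorem~\ref{thm:tw} shows that this alone is not enough. We prove that the adhesions of a suitable star-decomposition can be described by boundedly many sets of edges and triangles. The problem can then be expressed in monadic second-order logic (MSO).

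\subsection{Constrained star-decompositions}

Call a star-decomposition, with a chosen centre for each node, \emph{normal} if it has the minimum number of nodes and, subject to this, the maximum total size of bags. No bag of it is contained in an adjacent one. Two nodes at distance one or two in $T$ have different centres, since otherwise they could be identified and their bags united.

For $uv\in E(G)$, a \emph{$uv$-edge} is an edge of $T$ whose ends have centres $u$ and $v$. By maximality, its adhesion contains $u$ and $v$. The rest of the adhesion is its \emph{trace}, a subset of $N(u)\cap N(v)$.

\begin{lemma}\label{lem:traces}
Let $t\ge3$ and $m=t^6+2^{t^5}$. Let $G$ be a prime graph that is $K_{3,t}$-minor-free or $K_5$-minor-free, and let $uv\in E(G)$. In a normal star-decomposition of $G$, the $uv$-edges have at most $m$ distinct traces.
\end{lemma}
\begin{proof}
Let $W=N(u)\cap N(v)$ and $G'=G-\{u,v\}$. We may assume that $|W|\ge4$ and that a $uv$-edge exists. Since $G$ is prime, $G'$ is connected, and so is $G'-x$ for every $x\in W$. We will use the following fact.
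\begin{itemize}
\item[$(*)$] For every $uv$-edge and each of its two sides, removing the adhesion from $G$ leaves a component $A$ that occurs only in bags on this side. Moreover, $A$ has two non-adjacent neighbours in the trace.
\end{itemize}
Indeed, $A$ exists because neither end bag contains the other. The separator $N(A)$ is not a clique, while $u$ and $v$ are adjacent to all other vertices of the adhesion.

\medskip
We first show that $G$ has a $K_5$-minor. By $(*)$, a trace contains a minimal separator $S$ of $G'$, and $|S|\ge2$. Pick distinct $s,s'\in S$ and two components $D,D'$ of $G'-S$ adjacent to all of $S$. If there is a third vertex $s''\in S$, consider the sets $D\cup\{s\}$, $D'\cup\{s'\}$, $\{s''\}$. Otherwise every component of $G'-S$ is adjacent to both $s$ and $s'$. We can then choose $D'$ to meet $W$, and consider $D\cup\{s\}$, $D'$, $\{s'\}$. In both cases we have three disjoint, connected and pairwise adjacent sets meeting $W$. With $u$ and $v$, they form a $K_5$-minor.

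\medskip
So $G$ is $K_{3,t}$-minor-free. Let $\Gamma$ be the graph on $W$ in which two vertices are adjacent if they are joined by a path of $G'$ with no inner vertex in $W$. It is $2$-connected. Every connected set of $\Gamma$ has fewer than $t$ neighbours in $\Gamma$. Otherwise we extend it by the interiors of the paths that realize its incident edges, and obtain with $u$ and $v$ a $K_{3,t}$-minor. In particular, all degrees in $\Gamma$ are less than $t$.

Furthermore, $\Gamma$ has at most $t^3$ vertices of degree at least three. Otherwise, as balls of radius two have at most $t^2$ vertices, we can pick $t$ such vertices with disjoint closed neighbourhoods. Their stars extend to a spanning tree, which has at least $t$ leaves. Its inner vertices form a connected set with at least $t$ neighbours, a contradiction.

Call a node $r$ of $T$ a \emph{switch} if its centre is in $W$ and at least two components of $T-r$ contain $uv$-edges. Any two distinct $uv$-edges are separated by a switch. Indeed, all bags on the shortest path of $T$ containing both edges contain $u$ and $v$, so their centres are in $W\cup\{u,v\}$, and three consecutive centres are distinct. Let $F\subseteq W$ be the set of centres of switches.

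\begin{claim}
For every $x\in F$, the set $N_\Gamma[x]$ contains a vertex of degree at least three in $\Gamma$.
\end{claim}
Suppose not. Then $N_\Gamma[x]=\{x,y,y'\}$ and these three vertices have degree two. Since $|W|\ge4$, we have $yy'\notin E(\Gamma)$. So $y,y'$ are leaves of the connected graph $\Gamma-x$, and $\Gamma-N_G[x]$ is connected. Every edge of the latter graph has an end outside $N_\Gamma[x]$, so a path realizing it contains no neighbour of $x$ in $G$. Therefore $W\setminus N_G[x]$ lies in one component $D$ of $G'-N_G[x]$.

Let $r$ be a switch with centre $x$. The set $D$ avoids $X_r$, so all bags meeting $D$ are in one component of $T-r$. Take a $uv$-edge $e$ in another component. Its trace lies in $W\cap N_G[x]\subseteq\{x,y,y'\}$. Apply $(*)$ to the side of $e$ that does not contain $r$. The two non-adjacent neighbours of $A$ must be $y$ and $y'$. Moreover $A$ avoids $D$, $x$, $y$ and $y'$, so it avoids $W$. Hence $yy'\in E(\Gamma)$, a contradiction. This proves the claim.

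\medskip
It follows that $|F|\le t^4$, that $|N_\Gamma[F]|\le t^5$, and that $\Gamma-N_\Gamma[F]$ has at most $t^6$ components. Each of these components, together with paths realizing its edges, gives a connected subgraph of $G'$ that avoids $N_G[F]$. This subgraph avoids the bags of all switches, so it meets the trace of at most one $uv$-edge. Thus at most $t^6$ traces are not subsets of $N_\Gamma[F]$, and at most $2^{t^5}$ distinct traces are.
\end{proof}

An \emph{arc} is an ordered pair of adjacent vertices. Given a set $F_0$ of arcs and sets $F_1,\dots,F_m$ of ordered triangles of $G$, let $G^+$ be obtained from $G$ by turning into a clique each of the sets
\[\{x:(v,x)\in F_0\}\quad(v\in V(G)),\qquad\{x:(u,v,x)\in F_i\}\quad(uv\in E(G),\ 1\le i\le m).\]

\begin{lemma}\label{lem:certificate}
Let $G$ and $m$ be as in Lemma~\ref{lem:traces}. Then $tb(G)\le1$ if and only if $F_0,\dots,F_m$ can be chosen so that every set inducing a prime subgraph of $G^+$ lies in $N_G[z]$ for some vertex $z$.
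\end{lemma}
\begin{proof}
Suppose that the sets exist. Splitting $G^+$ repeatedly along clique-separators gives a tree decomposition whose bags induce prime subgraphs of $G^+$. This is a decomposition of $G$ of breadth at most one.

Conversely, take a normal star-decomposition of $G$ and root it. Consider an edge of $T$ whose ends have non-adjacent centres, and let $v$ be the centre of its lower end. Then $v$ is not in the upper bag, so the lower end is the top node of $T_v$. Hence each vertex $v$ arises from at most one such edge. The adhesion of this edge is a subset of $N(v)$, and we record it in $F_0$ by arcs leaving $v$. For each $uv\in E(G)$, fix an orientation and record the distinct traces of the $uv$-edges in $F_1,\dots,F_m$, one in each set. This is possible by Lemma~\ref{lem:traces}.

Every edge of $G^+$ lies in a bag, and every adhesion is a clique of $G^+$. So for each edge of $T$, a prime induced subgraph of $G^+$ is contained in the union of the bags on one side. It is therefore contained in a single bag.
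\end{proof}

\subsection{The algorithm and its complexity}

We use three known results.
\begin{itemize}
\item If a graph $H$ can be made planar by deleting one vertex, then there is a constant $c_H$ such that every $H$-minor-free graph $G$ has tree-width at most $c_H\cdot tl(G)$~\cite{CDN}.
\item For fixed $w$, one can in linear time find a tree decomposition of width at most $w$ or report that there is none~\cite{Bod}.
\item A fixed MSO sentence can be evaluated in linear time on relational structures of bounded tree-width~\cite{Cou}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $H$ be the excluded minor, $K_{3,t}$ or $K_5$; in the latter case set $t=3$. Deleting one vertex makes $H$ planar. Since $tl(G)\le 2\,tb(G)$, we may reject $G$ if its tree-width exceeds $2c_H$.

Otherwise $G$ has bounded degeneracy, and we list its $O(n)$ arcs and ordered triangles in linear time. Form a structure whose elements are the vertices, the arcs and the ordered triangles, with relations giving the coordinates of each tuple. Each new element is related only to the vertices of a clique of size at most three, so this structure has bounded tree-width.

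On this structure, $F_0,\dots,F_m$ are sets of elements, and adjacency in $G^+$ is first-order definable from them. For any definable adjacency relation, MSO can express that a vertex set induces a prime subgraph. So there is an MSO sentence, depending only on $t$, which says that for every maximal set $P$ inducing a prime subgraph of $G$, the graph $G[P]$ satisfies the condition of Lemma~\ref{lem:certificate}. By Lemmas~\ref{lem:star} and~\ref{lem:certificate}, this sentence holds if and only if $tb(G)\le1$. We evaluate it in linear time.
\end{proof}

\section{Conclusion and Open questions}\label{sec:end}

Recognizing tree-breadth one is fixed-parameter tractable in the genus, whereas it is NP-complete for constant values of the clique-number, the tree-width and the Hadwiger number. Computing tree-breadth or tree-length is NP-hard in planar graphs.

The threshold is exact for the clique-number, but not for the other parameters. In planar graphs we leave open the values $2\le k\le14$, for both tree-breadth and tree-length; the constant $15$ was chosen to keep the distance arguments uniform. For tree-breadth one, the cases of $K_6$-minor-free and $K_7$-minor-free graphs remain open. Finally, our algorithm relies on Courcelle's theorem and has a very large hidden constant, so a direct linear-time algorithm would be of interest.

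\end{document}
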